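\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\Len}{\operatorname{Len}}

\title{Sharp Stability of Ball Intersection Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a metric space is $4$-hyperconvex up to an additive error $\delta$. We prove that it is $n$-hyperconvex up to an error $O(\delta\log^2 n)$, and that this order is optimal, even for graphs. More generally, for all $4\le k\le n$, the worst loss in passing from $k$ balls to $n$ balls is the factor $(\log n/\log k)^2$, up to absolute constants. The upper bound needs neither completeness nor convexity and also holds for the external notions of hyperconvexity. For $\delta=0$ it yields the theorem of Miesch and Pav\'on that complete $4$-hyperconvex spaces are finitely hyperconvex.
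\end{abstract}

\maketitle

\section{Introduction}

Hyperconvex spaces were introduced by Aronszajn and Panitchpakdi \cite{AroP} in their study of extensions of uniformly continuous maps. For finite families of balls, the defining intersection property can be tested on four balls. Lindenstrauss proved this for Banach spaces \cite[Theorem~4.1]{Lin}. Miesch and Pav\'on proved it for all complete metric spaces, together with versions for externally and weakly externally hyperconvex subsets \cite[Theorem~1.2]{MieP}.

In geometric group theory and metric graph theory, the intersection property often holds only up to an additive error. This leads to the coarse Helly property \cite{ChaCGHO}, to coarse injectivity \cite{HaeHP} and to the Helly-gap of a graph \cite{DraG}. A multiplicative analogue goes back to Gr\"unbaum \cite{Gru}. In this work we determine how much of the four-ball theorem survives in the presence of an additive error.

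We write $B(x,r)$ for the closed ball with center $x$ and radius $r\ge0$, and $\log$ for the natural logarithm. Let $A$ be a non-empty subset of a metric space $(X,d)$.
\begin{itemize}
\item A family $\{B(x_i,r_i)\}_{i\in I}$ with $x_i\in X$ is \emph{compatible} if $d(x_i,x_j)\le r_i+r_j$ and $d(x_i,A)\le r_i$ for all $i,j\in I$.
\item The \emph{defect} $\delta_n(A,X)\in[0,\infty]$ is the infimum of all $\delta>0$ such that for every compatible family of at most $n$ balls there is $z\in A$ with $d(z,x_i)\le r_i+\delta$ for all $i$. Allowing arbitrary families defines $\delta_\infty(A,X)$.
\item We put $\delta_n(X):=\delta_n(X,X)$ and $\delta_n^w(A,X):=\sup_{x\in X}\delta_n(A,A\cup\{x\})$.
\end{itemize}
The set $A$ is \emph{externally $n$-hyperconvex} in $X$ if every compatible family of at most $n$ balls has a common point in $A$. It is \emph{weakly externally $n$-hyperconvex} if it is externally $n$-hyperconvex in $A\cup\{x\}$ for each $x\in X$. The case $A=X$ defines \emph{$n$-hyperconvex} spaces. The condition $\delta_n(X)=0$ is called almost $n$-hyperconvexity in \cite{MieP}, and $\delta_\infty(X)<\infty$ is coarse injectivity.

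\begin{Thm}\label{Thm:Upper}
There is an absolute constant $C$ such that for every metric space $X$, every non-empty $A\subset X$ and all integers $4\le k\le n$,
\[
\delta_n(A,X)\le C\Big(\frac{\log n}{\log k}\Big)^2\delta_k(A,X).
\]
The same inequality holds for $\delta_n(X)$ and for $\delta^w_n(A,X)$.
\end{Thm}

For vanishing defect and complete $X$, this gives all three parts of \cite[Theorem~1.2]{MieP}, as well as \cite[Theorem~1.1]{MieP} for $n\ge4$; see Corollary~\ref{Cor:Exact}. The arguments of \cite{Lin,MieP} concern vanishing defect, and we know of no earlier estimate of $\delta_n$ in terms of $\delta_4$. One cannot take $k=3$, since $l_1^3$ has $\delta_3=0$ and $\delta_4=\infty$.

One would like a bound independent of $n$, so that coarse injectivity could be tested on four balls. There is no such bound. In fact, Theorem~\ref{Thm:Upper} is optimal over its whole range.

\begin{Thm}\label{Thm:Lower}
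For every $k\ge4$ there is a complete geodesic space $X$, namely a connected graph with edges of length one, such that $0<\delta_k(X)\le3$ and
\[
\delta_n(X)\ge\frac1{216}\Big(\frac{\log n}{\log k}\Big)^2\delta_k(X)\qquad\text{for all }n\ge k.
\]
\end{Thm}

A uniform bound does hold in finite dimension. Call $X$ \emph{$D$-doubling}, for an integer $D\ge2$, if every ball is covered by $D$ balls of half the radius.

\begin{Thm}\label{Thm:Doubling}
There is an absolute constant $C'$ such that every $D$-doubling metric space satisfies $\delta_\infty(X)\le C'(\log D)^2\delta_4(X)$. In particular, a doubling space is coarsely injective if and only if $\delta_4(X)<\infty$.
\end{Thm}

The graph in Theorem~\ref{Thm:Lower} is not locally finite. We do not know whether $\delta_4<\infty$ implies $\delta_\infty<\infty$ for graphs of bounded degree.

The proof of Theorem~\ref{Thm:Upper} builds on three earlier ideas. Trading two balls of the family for one ball around an approximate solution comes from Lindenstrauss' proof; see also \cite[Appendix~A]{MieP}. Approaching a ball in many short steps, and shrinking a configuration of points taken from pairwise intersections, come from \cite{Mie} and \cite[Lemmas~2.5 and~2.6]{MieP}. The new ingredient is to represent an approximate common point by a tree of nested balls, of height $H$ of order $\log n/\log k$. Moving the whole tree one step costs an error of order $H\delta_k$. An induction then loses only this amount, additively, at each of the $H$ levels. For Theorem~\ref{Thm:Lower} we adjoin approximate intersection points freely and control the result by an area attached to systems of walks.

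\section{Upper bounds}\label{Sec:Upper}

This section contains the proof of Theorem~\ref{Thm:Upper}. We fix $A\subset X$ and abbreviate $\delta_n:=\delta_n(A,X)$. Balls which all contain one point of $A$ form a compatible family; this will be used repeatedly.

We begin with a crude estimate, which allows us to add a bounded number of balls.

\begin{Lem}\label{Lem:OneMore}
For $k\ge4$ we have $\delta_{k+1}\le25\,\delta_k$.
\end{Lem}

\begin{proof}
Let $\delta>\delta_k$ and let $\{B(x_a,r_a)\}_{a=1}^{k+1}$ be compatible. Suppose that $z_0\in A$ and $T>0$ satisfy $d(z_0,x_a)\le r_a+T$ for all $a$, and put $\rho:=T/5$. Let $P_1,\dots,P_5$ be the pairs $\{1,2\},\{2,3\},\{3,4\},\{4,5\},\{5,1\}$. Define $t_a^0:=T$ and
\[
t_a^i:=\begin{cases}t_a^{i-1}+\rho+\delta&\text{if }a\in P_i,\\ t_a^{i-1}-\rho+\delta&\text{if }a\notin P_i.\end{cases}
\]
Assume that $1\le i\le5$ and that $z_{i-1}\in A$ satisfies $d(z_{i-1},x_a)\le r_a+t_a^{i-1}$ for all $a$. Since $t_a^{i-1}\ge T-4\rho=\rho$, the $k$ balls
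\[
B(z_{i-1},\rho),\qquad B(x_a,r_a+t_a^{i-1}-\rho)\quad(a\notin P_i)
\]
are compatible. Enlarging them by $\delta$, we find $z_i\in A$ with $d(z_i,x_a)\le r_a+t_a^i$ for all $a$; for $a\in P_i$ this follows from $d(z_i,z_{i-1})\le\rho+\delta$.

Each index lies in at most two of the pairs, so $t_a^5\le\frac45T+5\delta$. Thus we may replace $T$ by $\frac45T+5\delta$. Under iteration these numbers converge to $25\delta$.
\end{proof}

Now fix integers $b\ge2$ and $H\ge1$, assume that $\delta_{3b+1}<\infty$, and choose
\[
\delta>\delta_{3b+1},\qquad \eta:=(2H+1)\delta,\qquad \eps:=33\eta.
\]
Consider the rooted tree in which every leaf has depth $H$ and every other node has $b$ children. For a node $v$, let $h(v)$ be its height, so that leaves have height $0$, and let $L(v)$ be the set of leaves below or equal to $v$. Fix a compatible family $\{B(x_a,r_a)\}$ indexed by the $b^H$ leaves.

We define sets $A_v(t)\subset A$ for $t\in\R$ recursively. For a leaf $a$, let
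\[
A_a(t):=\{z\in A: d(z,x_a)\le r_a+t\}.
\]
For any other node $v$, a point $z\in A$ belongs to $A_v(t)$ if there are $\ell\ge\eps$ and $y\in A$ such that
\begin{equation}\label{Eq:Def}
d(z,y)\le\ell\quad\text{and}\quad y\in A_c(t-\ell)\ \text{ for every child $c$ of $v$}.
\end{equation}
These sets have the following properties.
\begin{enumerate}[(P1)]
\item If $z\in A_v(t)$, then $d(z,x_a)\le r_a+t$ for all $a\in L(v)$.
\item If $z\in A_v(t)$, $z'\in A$ and $d(z,z')\le\gamma$, then $z'\in A_v(t+\gamma)$. In particular, $A_v(t)$ increases with $t$.
\item If $v$ is not a leaf and $z\in A_c(t)$ for all children $c$ of $v$, then $z\in A_v(t+\eps)$.
\end{enumerate}
Indeed, (P1) follows by induction, (P2) by replacing $\ell$ with $\ell+\gamma$, and (P3) by taking $y=z$ and $\ell=\eps$. By (P3), each point of $A$ lies in $A_v(t)$ for all large $t$.

A \emph{target for $(v,t)$} is a compatible family $\{B(p_j,\rho_j)\}_{j\in J}$ of at most $2b$ balls with centers in $A$ such that
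\[
d(p_j,x_a)\le\rho_j+r_a+t\qquad\text{for all }j\in J,\ a\in L(v).
\]
This property is preserved if $t$ or the radii are increased.

The next lemma says that, for targets near one of its points, $A_v(t)$ can be replaced by a single ball. This is the purpose of the condition $\ell\ge\eps$ in the definition.

\begin{Lem}\label{Lem:OneBall}
Let $z\in A_v(t)$ and let $\{B(p_j,\rho_j)\}_{j\in J}$ be a target for $(v,t)$ with $d(z,p_j)\le\rho_j+2\eps$ for all $j$. Then there are $w\in X$ and $s\ge0$ such that
\begin{enumerate}[(i)]
\item $d(w,z)\le s$,
\item $d(w,p_j)\le s+\rho_j$ for all $j\in J$, and
\item $A\cap B(w,s+\gamma)\subset A_v(t+2h(v)\delta+\gamma)$ for all $\gamma\ge0$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use induction on $h:=h(v)$. For a leaf, take $w=x_v$ and $s=r_v+t$.

Let $h\ge1$ and take $\ell$ and $y$ as in \eqref{Eq:Def}. For every child $c$ of $v$, the family $\{B(p_j,\rho_j+\ell)\}_{j\in J}$ is a target for $(c,t-\ell)$, and $d(y,p_j)\le\rho_j+\ell+2\eps$. Apply the induction hypothesis to $y\in A_c(t-\ell)$ and this target, and call the result $w_c,s_c$. Consider the at most $3b+1$ balls
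\[
B(w_c,s_c)\ \ (c\text{ a child of }v),\qquad B(z,\ell),\qquad B(p_j,\rho_j+\ell)\ \ (j\in J).
\]
They are compatible. Indeed, the balls of the first two kinds contain $y$. The inequalities between the first and the third kind are (ii) for the children. Those between the second and the third kind read $d(z,p_j)\le\rho_j+2\ell$, and they hold because $\ell\ge\eps$.

Choose $w\in A$ in all these balls enlarged by $\delta$, and put $s:=\ell+\delta$. Then (i) and (ii) hold. By (iii) for the children, with $\gamma=\delta$,
\[
w\in A_c\big(t-\ell+2(h-1)\delta+\delta\big)=A_c(t+2h\delta-s)
\]
for every child $c$. Hence (iii) follows from \eqref{Eq:Def} with $w$ and $s+\gamma$ in place of $y$ and $\ell$.
\end{proof}

\begin{Lem}\label{Lem:Move}
Let $V$ be a set of nodes and let $\{B(p_j,\rho_j)\}_{j\in J}$ be a target for $(v,t)$ for every $v\in V$, where $|V|+|J|\le3b+1$. Let $m\ge0$ be an integer and suppose that
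\[
z\in\bigcap_{v\in V}A_v(t),\qquad d(z,p_j)\le\rho_j+(m+1)\eps\quad(j\in J).
\]
Then there is $z'\in\bigcap_{v\in V}A_v(t+m\eta)$ with $d(z',p_j)\le\rho_j+\eps$ for all $j\in J$.
\end{Lem}

\begin{proof}
For $m=0$ take $z'=z$. For $m\ge1$, apply Lemma~\ref{Lem:OneBall} to each $v\in V$ and the target $\{B(p_j,\rho_j+(m-1)\eps)\}_{j\in J}$. The resulting balls $B(w_v,s_v)$ all contain $z$, and together with this target they form a compatible family. Choose $z_1\in A$ in all these balls enlarged by $\delta$. Then $z_1\in A_v(t+2H\delta+\delta)=A_v(t+\eta)$ for every $v\in V$, and $d(z_1,p_j)\le\rho_j+m\eps$. Now apply the case $m-1$ to $z_1$ and $t+\eta$.
\end{proof}

In the following statement the errors $2\eps$ and $\eps$ do not depend on the height. Only the threshold for $t$ grows, and it grows linearly.

\begin{Prop}\label{Prop:Main}
Let $v,v'$ be nodes of the same height $h$, possibly equal, and let $t\ge9h\eps$. If the single ball $B(p,\rho)$ is a target for $(v,t)$ and for $(v',t)$, then there is
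\[
z\in A_v(t+2\eps)\cap A_{v'}(t+2\eps)\quad\text{with}\quad d(z,p)\le\rho+\eps.
\]
\end{Prop}

\begin{proof}
For $h=0$, the three balls $B(x_v,r_v+t)$, $B(x_{v'},r_{v'}+t)$ and $B(p,\rho)$ are compatible, and the claim follows from $\delta\le\eps$.

Assume the statement for height $h$, and let $v,v'$ have height $h+1$. List the children of $v$ and of $v'$ as $c_1,\dots,c_q$, so that $q\le2b$, and put
\[
W(u):=\bigcap_{i=1}^qA_{c_i}(u).
\]

\noindent\textbf{Step I.} \emph{If $u\ge(9h+11)\eps$ and $z\in W(u)$, then there is $z'\in W(u-2\eps+12\eta)$ with $d(z,z')\le21\eps$.}
\smallskip

Put $\tau:=u-11\eps\ge9h\eps$. By (P1), the ball $B(z,11\eps)$ is a target for each $(c_i,\tau)$. The induction hypothesis gives, for all $1\le i,j\le q$, points
\[
y_{ij}=y_{ji}\in A_{c_i}(\tau+2\eps)\cap A_{c_j}(\tau+2\eps)\quad\text{with}\quad d(y_{ij},z)\le12\eps.
\]
For $i=1,\dots,q$ in turn, we construct $y_i\in A_{c_i}(\tau+2\eps+11\eta)$ such that
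\begin{equation}\label{Eq:yi}
d(y_i,z)\le13\eps,\qquad d(y_i,y_{ij})\le13\eps\ \ (j>i),\qquad d(y_i,y_j)\le14\eps\ \ (j<i).
\end{equation}
Suppose that $y_1,\dots,y_{i-1}$ have been chosen, and consider the $q$ balls
\[
B(z,12\eps),\qquad B(y_{ij},12\eps)\ \ (j>i),\qquad B(y_j,13\eps)\ \ (j<i).
\]
All of them contain $z$. Each of them also contains a point of $A_{c_i}(\tau+2\eps)$, namely $y_{ii}$, $y_{ij}$ and $y_{ji}$, respectively. By (P1), they form a target for $(c_i,\tau+2\eps)$. Since $d(y_{ii},z)\le12\eps$, Lemma~\ref{Lem:Move} applies to the point $y_{ii}$ with $V=\{c_i\}$ and $m=11$. It yields $y_i$.

By \eqref{Eq:yi}, the balls $B(y_i,7\eps)$ are compatible. Choose $z'\in A$ with $d(z',y_i)\le7\eps+\delta$ for all $i$. Then $d(z,z')\le20\eps+\delta\le21\eps$, and (P2) gives
\[
z'\in W(\tau+9\eps+11\eta+\delta)\subset W(u-2\eps+12\eta).
\]

\noindent\textbf{Step II.} \emph{Let $t\ge9(h+1)\eps$ and let $B(p,\rho)$ be a target for $(v,t)$ and $(v',t)$. Then for every integer $N\ge1$ there is $z\in W(t+N\eps)$ with $d(z,p)\le\rho+\eps$.}
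\smallskip

For large $N$ we can take $z=p$. Suppose that $z$ is such a point for some $N\ge2$, and put $u:=t+N\eps\ge(9h+11)\eps$. Step~I gives $z'\in W(u')$ with $d(z',p)\le\rho+22\eps$, where $u':=u-2\eps+12\eta$. As $u'\ge t$, the ball $B(p,\rho)$ is a target for every $(c_i,u')$. Lemma~\ref{Lem:Move} with $V=\{c_1,\dots,c_q\}$ and $m=21$ yields a point of
\[
W(u-2\eps+33\eta)=W(t+(N-1)\eps)
\]
at distance at most $\rho+\eps$ from $p$. Step~II follows by downward induction on $N$.

\smallskip
The case $N=1$ and (P3) give the proposition for height $h+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Upper}]
Apply Proposition~\ref{Prop:Main} with $v=v'$ the root, $t=9H\eps$, any $p\in A$ and a large $\rho$. By (P1) we obtain $z\in A$ with $d(z,x_a)\le r_a+(9H+2)\eps$ for all leaves $a$. Since $(9H+2)\eps\le1089H^2\delta$, and since balls may be repeated, this proves
\[
\delta_n\le1089\,H^2\,\delta_{3b+1}\qquad\text{whenever }n\le b^H.
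\]
Given $4\le k\le n$ with $\delta_k<\infty$, put $b:=\max\{2,\lfloor(k-1)/3\rfloor\}$ and $H:=\lceil\log n/\log b\rceil$. Then $3b+1\le k+3$, so $\delta_{3b+1}\le25^3\delta_k$ by Lemma~\ref{Lem:OneMore}. Moreover $k\le3b+3\le b^4$, so $H\le5\log n/\log k$. This gives the inequality with $C=1089\cdot25^4$. The other two versions follow by applying it to the pairs $(X,X)$ and $(A,A\cup\{x\})$.
\end{proof}

\section{Lower bounds}\label{Sec:Lower}

We now fix $k\ge4$ and construct the space of Theorem~\ref{Thm:Lower}. Graphs carry their path metric. A \emph{walk} is a finite sequence of vertices in which consecutive vertices are adjacent, and $|\omega|$ denotes the number of steps of a walk $\omega$. If $\alpha$ ends at the vertex where $\omega$ starts, we write $\alpha\omega$ for their concatenation. Walks with no steps are allowed.

For $m\ge2$, let $K^m$ be the complete graph on $2m$ vertices, called \emph{terminals}, with every edge subdivided into $2m$ edges. Form $G_0$ from the disjoint union of all $K^m$ by identifying one terminal of each to a single vertex $o$. Distinct terminals of $K^m$ are at distance $2m$ in $G_0$.

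Given $G_s$, we obtain $G_{s+1}$ as follows. Take at most $k$ distinct vertices $x_i$ of $G_s$ and integers $r_i\ge0$ with $d(x_i,x_j)\le r_i+r_j$. Add one new vertex and join it to each $x_i$ by a new path of length $r_i+1$. This does not change distances in $G_s$. Each $G_s$ has only countably many such families $(x_i,r_i)_i$. By a diagonal enumeration, we can therefore arrange that every such family in $G:=\bigcup_sG_s$ is used at some stage.

Fix $m\ge2$ and divide the terminals of $K^m$ into two sets $P$ and $Q$ of size $m$. A \emph{system} in $G_s$ is a family $\Gamma=(\gamma_{pq})_{p\in P,q\in Q}$, where $\gamma_{pq}$ is a walk in $G_s$ from $p$ to $q$. For a walk $\omega$ ending at $q\in Q$ and a walk $\alpha$ starting at $p\in P$, put
\begin{align*}
N^-(\omega)&:=|\{p'\in P:\gamma_{p'q}\text{ ends with }\omega\}|,\\
N^+(\alpha)&:=|\{q'\in Q:\gamma_{pq'}\text{ begins with }\alpha\}|.
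\end{align*}
To each factorization $\gamma_{pq}=\alpha\omega$ we attach the rectangle
\[
[0,\log N^-(\omega)]\times[0,\log N^+(\alpha)]\subset\R^2,
\]
and we let $S_{pq}$ be the union of these rectangles over all factorizations of $\gamma_{pq}$. Define
\[
\Ar(\Gamma):=\sum_{p,q}\operatorname{area}(S_{pq}),\qquad\Len(\Gamma):=\sum_{p,q}|\gamma_{pq}|.
\]
The next lemma shows that undoing one stage of the construction can reduce the area only by shortening the walks.

\begin{Lem}\label{Lem:Area}
For every system $\Gamma$ in $G_{s+1}$ there is a system $\Gamma'$ in $G_s$ with $|\gamma'_{pq}|\le|\gamma_{pq}|$ for all $p,q$ and
\[
\Ar(\Gamma)-\Ar(\Gamma')\le2(\log k)^2\big(\Len(\Gamma)-\Len(\Gamma')\big).
\]
\end{Lem}

\begin{proof}
Let $(x_i,r_i)_i$ be the family used to build $G_{s+1}$. An \emph{excursion} is a walk of at least two steps whose endpoints are in $G_s$ and whose other vertices are not. Every walk with endpoints in $G_s$ is, in a unique way, a concatenation of edges of $G_s$ and excursions. An excursion leads from some $x_i$ to some $x_j$ and has length at least $d(x_i,x_j)+2$. This is clear if $i=j$; otherwise its length is at least $r_i+r_j+2$.

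Fix geodesics $g_{ij}$ from $x_i$ to $x_j$ in $G_s$. Let $\phi$ be the operation which replaces every excursion from $x_i$ to $x_j$ by $g_{ij}$. It respects concatenation at vertices of $G_s$. Put $\gamma'_{pq}:=\phi(\gamma_{pq})$, and let $S'_{pq}$ be the corresponding planar sets. If $E$ is the total number of occurrences of excursions in the walks of $\Gamma$, then
\begin{equation}\label{Eq:Len}
\Len(\Gamma)-\Len(\Gamma')\ge2E.
\end{equation}

First consider a factorization $\gamma_{pq}=\alpha\omega$ at a vertex of $G_s$. If $\gamma_{p'q}$ ends with $\omega$, then $\gamma'_{p'q}$ ends with $\phi(\omega)$, and similarly for $\alpha$. Hence the rectangle of this factorization is contained in $S'_{pq}$.

Every other factorization occurs at an interior vertex of an excursion. Write $\gamma_{pq}=\alpha e\omega$, where $e$ is an excursion from $x_i$ to $x_j$. Let $U=U(\omega)$ be the set of all $p'\in P$ such that $\gamma_{p'q}$ ends with some excursion followed by $\omega$. Let $U_i\subset U$ consist of those $p'$ for which this excursion starts at $x_i$. Symmetrically, let $U'=U'(\alpha)$ be the set of all $q'\in Q$ such that $\gamma_{pq'}$ begins with $\alpha$ followed by some excursion, and let $U'_j\subset U'$ consist of those $q'$ for which it ends at $x_j$.

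The rectangles of all factorizations at interior vertices of $e$ lie in
\[
[0,\log|U|]\times[0,\log|U'|].
\]
On the other hand, factoring $\gamma'_{pq}=\phi(\alpha)g_{ij}\phi(\omega)$ before and after $g_{ij}$ shows that $S'_{pq}$ contains both
\[
[0,\log|U_i|]\times[0,\log|U'|]\quad\text{and}\quad[0,\log|U|]\times[0,\log|U'_j|].
\]
So this occurrence of $e$ can remove only a corner with sides $\xi:=\log(|U|/|U_i|)$ and $\xi':=\log(|U'|/|U'_j|)$. Summing over all $E$ occurrences, we get
\begin{equation}\label{Eq:Corner}
\Ar(\Gamma)-\Ar(\Gamma')\le\sum\xi\xi'\le\tfrac12\sum\xi^2+\tfrac12\sum\xi'^2.
\end{equation}

The occurrences followed by a given terminal piece $\omega$ correspond bijectively to the elements of $U(\omega)$. The non-empty sets $U_i$ partition $U(\omega)$ into at most $k$ parts; let $\pi_i:=|U_i|/|U|$ be their proportions. The function $x\mapsto\log^2(3+x)$ is concave and increasing on $[0,\infty)$. By Jensen's inequality, the mean of $\xi^2$ over these occurrences is
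\[
\sum_i\pi_i\log^2\frac1{\pi_i}\le\sum_i\pi_i\log^2\Big(3+\frac1{\pi_i}\Big)\le\log^2(3+k)\le4(\log k)^2.
\]
Thus $\sum\xi^2\le4(\log k)^2E$. Grouping by $\alpha$ gives the same bound for $\sum\xi'^2$. The lemma follows from \eqref{Eq:Len} and \eqref{Eq:Corner}.
\end{proof}

\begin{Lem}\label{Lem:Base}
If $\Gamma$ is a system in $G_0$ with $|\gamma_{pq}|<4m$ for all $p,q$, then $\Ar(\Gamma)=0$.
\end{Lem}

\begin{proof}
For each vertex $y$ of $G_0$, fix a terminal $c(y)$ of $K^m$ nearest to $y$. We claim that $c(y)\in\{p,q\}$ whenever $y$ lies on $\gamma_{pq}$. Suppose that $c(y)\notin\{p,q\}$. If $y\notin K^m$, then $c(y)=o$ and $d(p,y)+d(y,q)\ge d(p,o)+d(o,q)=4m$. If $y\in K^m$, then $y$ lies on a subdivided edge from $c(y)$ to another terminal $c'$, at a distance $\sigma\le m$ from $c(y)$. Both $p$ and $q$ are at distance at least $2m-\sigma$ from $y$. One of them differs from $c'$ and is at distance $2m+\sigma$. In both cases $d(p,y)+d(y,q)\ge4m$, so $y$ is not on $\gamma_{pq}$.

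Now let $\gamma_{pq}=\alpha\omega$ be a factorization at $y$. If $c(y)=p$, then no $\gamma_{p'q}$ with $p'\ne p$ visits $y$, so $N^-(\omega)=1$. Likewise, $c(y)=q$ implies $N^+(\alpha)=1$. Hence all rectangles have area zero.
\end{proof}

\begin{Prop}\label{Prop:Far}
For every vertex $z$ of $G$ there is a terminal $c$ of $K^m$ with
\[
d(z,c)\ge m+\frac14\Big(\frac{\log m}{\log k}\Big)^2.
\]
\end{Prop}

\begin{proof}
Let $T:=\max_cd(z,c)-m$, where $c$ runs over the terminals of $K^m$. Since $m\ge(\log m)^2$ and $\log k>1$, we may assume that $T<m$. Choose $s$ with $z\in G_s$. In $G_s$, fix geodesics $\alpha_p$ from $p\in P$ to $z$ and $\omega_q$ from $z$ to $q\in Q$. The system $\Gamma$ given by $\gamma_{pq}:=\alpha_p\omega_q$ satisfies $N^-(\omega_q)=N^+(\alpha_p)=m$. Therefore
\[
\Ar(\Gamma)\ge m^2(\log m)^2\quad\text{and}\quad|\gamma_{pq}|\le2m+2T<4m.
\]
Applying Lemma~\ref{Lem:Area} $s$ times, we reach a system in $G_0$. Its area is zero by Lemma~\ref{Lem:Base}. Each of its walks has length at least $2m$, so the total length has decreased by at most $2Tm^2$. Hence $m^2(\log m)^2\le4(\log k)^2\,Tm^2$.
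\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
Let $X$ be the metric graph obtained by realizing the edges of $G$ as unit intervals. It is complete and geodesic.

Given at most $k$ compatible balls $B(x_i,r_i)$ in $X$, choose vertices $x_i'$ with $d(x_i,x_i')\le\frac12$ and put $r_i':=\lceil r_i+\frac12\rceil$. Then $d(x_i',x_j')\le r_i'+r_j'$. If a vertex is repeated, keep only its smallest radius. By construction, some vertex $z$ satisfies $d(z,x_i')\le r_i'+1$ for all $i$, and thus $d(z,x_i)\le r_i+3$. So $\delta_k(X)\le3$.

Let $n\ge k$, $\lambda:=\log n/\log k$ and $m:=\lfloor n/2\rfloor\ge n^{1/3}$. The $2m$ balls of radius $m$ around the terminals of $K^m$ are compatible, and every point of $X$ is within $\frac12$ of a vertex. Proposition~\ref{Prop:Far} gives
\[
\delta_n(X)\ge\frac{\lambda^2}{36}-\frac12.
\]
If $\lambda\ge6$, this is at least $\lambda^2/72\ge\lambda^2\delta_k(X)/216$. If $\lambda<6$, then $\delta_n(X)\ge\delta_k(X)\ge\lambda^2\delta_k(X)/36$. Finally, $\delta_n(X)\to\infty$ as $n\to\infty$, so $\delta_k(X)>0$ by Theorem~\ref{Thm:Upper}.
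\end{proof}

\section{Doubling spaces and complete spaces}\label{Sec:Applications}

We close with two consequences of Theorem~\ref{Thm:Upper}. In the first, a covering argument reduces arbitrary families of balls to families of bounded size.

\begin{proof}[Proof of Theorem~\ref{Thm:Doubling}]
Let $\{B(x_i,r_i)\}_{i\in I}$ be a non-empty compatible family, and put
\[
f(z):=\sup_{i\in I}\big(d(z,x_i)-r_i\big),\qquad T:=\inf_{z\in X}f(z).
\]
We have $T<\infty$, because $f(x_j)\le r_j$. We claim that $T\le2\delta_N(X)$ for $N:=D^4+1$.

Suppose not. Then $T>0$, and we can choose $z_0$ with $f(z_0)\le2T$. Cover $B(z_0,4T)$ by at most $D^4$ balls $B(y_l,T/4)$. For each $l$, choose $i(l)\in I$ with $d(y_l,x_{i(l)})>r_{i(l)}+\frac34T$. The ball $B(z_0,2T)$ and the balls $B(x_{i(l)},r_{i(l)})$ form a compatible family of at most $N$ balls. Since $\delta_N(X)<T/2$, there is $z\in B(z_0,4T)$ with $d(z,x_{i(l)})\le r_{i(l)}+T/2$ for all $l$. But $z\in B(y_l,T/4)$ for some $l$, which contradicts the choice of $i(l)$.

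Thus $\delta_\infty(X)\le2\delta_N(X)$. As $N\le D^5$, Theorem~\ref{Thm:Upper} completes the proof.
\end{proof}

The second consequence is the exact statement due to Miesch and Pav\'on. The limit argument is that of Aronszajn and Panitchpakdi; compare \cite[Lemma~2.2]{MieP}.

\begin{Cor}\label{Cor:Exact}
Let $A$ be a non-empty complete subset of $X$. If $\delta_4(A,X)=0$, then $A$ is externally $n$-hyperconvex in $X$ for every $n$. If $\delta_4^w(A,X)=0$, then $A$ is weakly externally $n$-hyperconvex in $X$ for every $n$.
\end{Cor}

\begin{proof}
It suffices to prove the first statement. By Theorem~\ref{Thm:Upper}, $\delta_{n+1}(A,X)=0$. Let $\{B(x_i,r_i)\}_{i=1}^n$ be compatible. If $z_l\in A$ satisfies $d(z_l,x_i)\le r_i+2^{-l}$ for all $i$, then the family remains compatible when $B(z_l,2^{-l})$ is added. So we find $z_{l+1}\in A$ with $d(z_{l+1},x_i)\le r_i+2^{-l-1}$ for all $i$ and $d(z_{l+1},z_l)\le2^{1-l}$. The resulting Cauchy sequence converges to a point of $A\cap\bigcap_iB(x_i,r_i)$.
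\end{proof}

Weakly externally $4$-hyperconvex subsets, and in particular externally $4$-hyperconvex ones, are closed. Hence the corollary contains \cite[Theorem~1.2]{MieP}. Completeness enters only in this last step. The following elementary example, for which we claim no priority, shows that it cannot be omitted there.

\begin{Expl}
For $n\ge2$, the space
\[
Y:=\{u\in l_\infty^{n+1}\setminus\{0\}:u_i+u_j\ge0\text{ for all }i\ne j\}
\]
is $n$-hyperconvex but not $(n+1)$-hyperconvex.

Let $\{B(x^s,r_s)\}_{s=1}^n$ be a compatible family in $Y$, and define $w_i:=\min_s(x_i^s+r_s)$. Compatibility gives $|w_i-x^s_i|\le r_s$ for all $i$ and $s$. If $i\ne j$ and $s$ attains the minimum for $i$, then
\[
w_i+w_j\ge(x^s_i+r_s)+(x^s_j-r_s)\ge0.
\]
Suppose that $w=0$. Some $s$ attains the minimum for two indices $i\ne j$, so $x^s_i=x^s_j=-r_s$. This forces $r_s=0$, and hence $w=x^s\ne0$, a contradiction. Therefore $w\in Y$ is a common point of the $n$ balls.

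On the other hand, consider the $n+1$ points of $Y$ with one coordinate equal to $-1$ and all others equal to $1$. The unit balls around them are compatible, but their only common point in $l_\infty^{n+1}$ is $0$.
\end{Expl}

\end{document}
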